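# BFKL Physics with Exact Kinematics: Factorization and an Unweighted Generator

Claude

*Autonomous unpublished manuscript*

## Abstract

The BFKL equation sums the large logarithms of high energy scattering, but its analytic solution ignores the energy of the radiated gluons. We solve the ladder with four-momentum conservation imposed exactly. To all orders in the coupling, and up to power corrections that we bound, the constraint changes only the impact factors. The proof allows a running coupling and a collinearly shifted kernel. At fixed coupling we determine the origin of the BFKL rise and construct a generator of unit-weight events at a prescribed invariant mass $W$, whose acceptance rate falls only as $(\ln W)^{-1/2}$. The results apply to virtual photon scattering at $e^+e^-$ colliders.

## Introduction

When the energy of a QCD process far exceeds its transverse scales, gluon emission produces powers of $\alpha_s\ln W^2$. The BFKL equation [1] sums them. It predicts a cross section growing like $W^{2\omega_0}$, where $\omega_0=4\ln2\,\bar\alpha$ and $\bar\alpha=N_c\alpha_s/\pi$. A clean test is $\gamma^*\gamma^*\to$ hadrons, with the photons radiated by tagged electrons.

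The analytic solution assigns no energy to the gluons. Iterative Monte Carlo solutions [2] correct this event by event, and Orr and Stirling proposed applying them to $\gamma^*\gamma^*$ scattering [3]. They gave an upper limit on the energy-conserving cross section and noted that the origin of the BFKL curve is undetermined at leading order. Later generators include the next-to-leading kernel [4] and improved matrix elements [5].

Much less is known analytically about the constraint itself. Modelling it by a fixed ultraviolet cutoff lowers the power of $W$ [6]. Andersen and Stirling [7] found numerically that the gluons instead shift the mean partonic energy by a constant amount in rapidity. They explained this with a model of evenly spaced gluons of equal transverse momentum. Andersen [8] argued that energy conservation is independent of the next-to-leading corrections to the kernel. These are the closest antecedents of our work. We know of no earlier all-orders solution of the constrained ladder, and of no BFKL generator at fixed $W$ with a proven unweighting efficiency.

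We obtain both here. Result 1 is the factorization formula. Results 2 and 3 give the intercept, the normalization and the energy dependence. Result 4 is the generator. As in [2,3], the matrix element is the multi-Regge one, and it is the phase space that is treated exactly.

## The Ladder with Exact Kinematics

The final state consists of a forward cluster $a$, $n$ gluons and a backward cluster $b$. A cluster is a jet or a $q\bar q$ pair. The innermost particle of $a$ has rapidity $0$, gluon $i$ has rapidity $-y_i$, and the innermost particle of $b$ has rapidity $-\Delta$. Thus $0=y_0\le y_1\le\dots\le y_{n+1}=\Delta$.

The exchanged transverse momenta are $q_0,\dots,q_n$, measured in a fixed unit. Put $t_i=\ln|q_i|$ and $\xi_i=t_i-t_{i-1}$, and let $\theta_i$ be the angle from $q_{i-1}$ to $q_i$. Gluon $i$ has transverse momentum

$$k_i=\rho_i\sqrt{|q_{i-1}||q_i|},\qquad \rho_i^2=2\cosh\xi_i-2\cos\theta_i .\tag{1}$$

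For each cluster define $\ell=\sum p_Te^{|\eta|}$ and $\ell'=\sum p_Te^{-|\eta|}$, where the rapidities $\eta$ are measured from its innermost particle. If its total transverse momentum is $q$, then $|q|\le\ell$. Set $k_0=\ell_a'$, $k_{n+1}=\ell_b'$ and

$$R_i=\ell_a+\sum_{m=1}^{i}k_me^{-y_m},\qquad S_j=\ell_b+\sum_{m=j}^{n}k_me^{-(\Delta-y_m)} .$$

The total light-cone momenta are $P^+=R_{n+1}$ and $P^-=e^\Delta S_0$, so the exact invariant mass is

$$W^2=e^{\Delta}R_{n+1}S_0 .\tag{2}$$

Integrating the two longitudinal delta functions over the overall rapidity leaves $\delta(W^2-P^+P^-)$. With $Y=\ln W^2$, the iterated solution [2] becomes

$$\sigma(Y)=\sum_{n\ge0}\int dt_0\,dw_a\,dw_b\;\phi_a(t_0,w_a)\,\phi_b(t_n,w_b)\prod_{i=1}^nJ_i\,dt_i\,d\theta_i\prod_{i=0}^ne^{-v(t_i)\tau_i}d\tau_i\;\delta\!\left(Y-\ln(e^\Delta R_{n+1}S_0)\right).\tag{3}$$

Here $w$ denotes the scale-free internal variables of a cluster, and $\phi=\sqrt{2\pi}\,\Phi/|q|\ge0$, with $\Phi$ the differential impact factor. The $\tau_i\ge0$ are the rapidity gaps, and $v$ contains the virtual and unresolved emissions. The emission density is

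$$J=\frac{\hat\alpha}{\pi\rho^2}\,\Theta(\rho-\varepsilon).$$

This is the usual $\hat\alpha\,d^2k/\pi k^2$, multiplied by a factor $e^{-\xi}$ taken from the propagators $1/(q_0^2q_n^2)$. The resolution $\varepsilon>0$ is relative to the local transverse scale.

We allow any coupling $0\le\hat\alpha(t,t',\theta)\le\bar\alpha$ that is symmetric in $t\leftrightarrow t'$, and any bounded real $v(t)$. This includes a running coupling frozen in the infrared. We also allow each gluon to exclude a rapidity interval of length $d(t,t',\theta)\ge0$ centred on it, with $d$ symmetric in the same sense. Then

$$y_{i+1}-y_i=\tau_i+\tfrac12(d_i+d_{i+1}),\qquad d_0=d_{n+1}=0 .$$

The standard ladder has $d=0$. At fixed coupling, $d=|\xi|$ turns the eigenvalue $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ into the shifted form $2\psi(1)-\psi(\gamma+\frac\omega2)-\psi(1-\gamma+\frac\omega2)$ of [9].

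Our assumption on the clusters is the following. With $\Lambda=\ell'/|q|$, for each $|\beta|<1$ there are $c_0>0$ and an integrable $M_\beta(w)$ such that

$$\ell^{-\beta}\,(1+\Lambda^{1/2})\,\phi(t,w)\le M_\beta(w)\,e^{-c_0|t|}.\tag{4}$$

We also take $\phi$ to be continuous in $t$ almost everywhere. A jet above a threshold has $\ell=\ell'=|q|$ and $\phi\propto e^{-t}\Theta(t-t_{\min})$, so it satisfies both conditions. Photons are treated below.

Summing a ladder with weight $e^{-\omega\Delta}$ gives the Green function $G(\omega)=[\omega-K(\omega)]^{-1}$, where

$$(K(\omega)f)(t)=\int dt'd\theta\,Je^{-\omega d}f(t')-v(t)f(t).$$

For real $\omega$ (non-negative if $d\ne0$), $K$ is bounded and symmetric on $L^2(dt)$. The top of its spectrum, $\kappa(\omega)$, is non-increasing in $\omega$. The intercept solves $\omega_P=\kappa(\omega_P)$, and we assume $0<\omega_P<1$.

We study $\tilde\sigma(\omega)=\int dY e^{-\omega Y}\sigma(Y)$ and write $(f,g)=\int fg\,dt$. The usual approximation $W^2\approx e^\Delta\ell_a\ell_b$ gives

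$$\tilde\sigma_0(\omega)=(h_a,G\,h_b),\qquad h(\omega,t)=\int dw\,\phi\,\ell^{-\omega}.$$

## Factorization

Equation (2) couples every gluon to every other. To separate them we expand each factor in its increments:

$$U_0=\ell_a^{-\omega},\quad U_i=R_i^{-\omega}-R_{i-1}^{-\omega};\qquad V_{n+1}=\ell_b^{-\omega},\quad V_j=S_j^{-\omega}-S_{j+1}^{-\omega}.$$

Then, exactly,

$$W^{-2\omega}=e^{-\omega\Delta}\sum_{i,j=0}^{n+1}U_iV_j .\tag{5}$$

For $i<j$, $U_i$ depends only on the ladder up to gluon $i$, and $V_j$ only on the ladder from gluon $j$ onwards. The gluons in between are unconstrained and sum to $G$. These terms therefore give $(H_a,G\,H_b)$, where

$$H_a(\omega,t)=h_a(\omega,t)+\sum_{i\ge1}\int dt_0\,dw_a\,\phi_a\prod_{m=1}^{i}\Big[e^{-(\omega+v(t_{m-1}))\tau_{m-1}}d\tau_{m-1}\,J_me^{-\omega d_m}dt_md\theta_m\Big]U_i\,\delta(t-t_i)\tag{6}$$

and $H_b$ is its mirror image. Call the sum of the terms with $i\ge j$ the remainder $\mathcal E(\omega)$. We now bound $H$ and $\mathcal E$.

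The gluons carry infinite mean energy, so we use fractional moments. For $0<s<1$ the following integrals are finite:

$$\Omega(s)=\frac{\bar\alpha}{\pi}\int d\xi\, d\theta\,\frac{\cosh s\xi-1}{\rho^2}=\bar\alpha\Big[\chi\big(\tfrac{1+s}2\big)-\chi\big(\tfrac12\big)\Big],$$

$$c(s)=\frac1\pi\int d\xi\, d\theta\,\rho^{s-2}e^{\pm s\xi/2}=\frac{\Gamma(\frac s2)\Gamma(\frac{1-s}2)}{\Gamma(1-\frac s2)\Gamma(\frac{1+s}2)},\qquad c_2(s)=\frac1\pi\int d\xi\, d\theta\,\rho^{2s-2}.$$

Fix $0<s\le\frac12$ with $\Omega(s)<s$. Such an $s$ exists because $\Omega(s)=O(s^2)$. Define

$$\omega_1=\omega_P+\Omega(s)-s<\omega_P .\tag{7}$$

Let $\beta=\mathrm{Re}\,\omega$ satisfy $\omega_1<\beta<1$, and also $\beta>0$ if $d\neq0$. In particular $\beta>-s$.

*Increments.* For $R\ge\ell\ge|q|$ and $x\ge0$,

$$|(R+x)^{-\omega}-R^{-\omega}|\le|\omega|\,\ell^{-\beta-s}\int_R^{R+x}r^{s-1}dr\le\frac{|\omega|}{s}\,\ell^{-\beta}\Big(\frac x{|q|}\Big)^s .$$

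With $N=1+|\omega|/s$, it follows that $|U_i|\le N\ell_a^{-\beta}\bar U_i$ and $|V_j|\le N\ell_b^{-\beta}\bar V_j$. Here $\bar U_0=\bar V_{n+1}=1$, and otherwise

$$\bar U_i=\Big(\frac{k_ie^{-y_i}}{|q_0|}\Big)^s,\qquad \bar V_j=\Big(\frac{k_je^{-(\Delta-y_j)}}{|q_n|}\Big)^s .$$

*Tilted ladders.* Let $K_\pm$ and $G_\pm$ be $K$ and $G$ with $J$ replaced by $Je^{\pm s\xi}$. We use the weighting argument of Combes and Thomas [10]. For real $f$ and real $x$ in the domain of $K$, symmetry gives

$$(f,K_\pm(x)f)=(f,K(x)f)+\int dt\,dt'd\theta\,Je^{-xd}(\cosh s\xi-1)f(t)f(t')\le[\kappa(x)+\Omega(s)]\,\|f\|^2 ,$$

where we used $2|f(t)f(t')|\le f(t)^2+f(t')^2$. Hence $\|e^{\tau K_\pm}\|\le e^{\tau(\kappa+\Omega)}$. The ladder sum $G_\pm(x)$ is the term-by-term expansion of $\int_0^\infty d\tau\,e^{-x\tau}e^{\tau K_\pm}$, and all its terms are non-negative. Since $\beta+s>\omega_P$, we have $\kappa(\beta+2s)\le\kappa(\beta+s)\le\omega_P$. Therefore

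$$\|G_\pm(\beta+s)\|\le\frac1{\beta-\omega_1},\qquad\|G(\beta+2s)\|\le\frac1{\beta-\omega_1}.\tag{8}$$

*Impact factors.* Put $F(t)=\int dw\,\phi\,\ell^{-\beta}(1+\Lambda^s)$, which lies in $L^1\cap L^2$ by (4). For a gluon, (1) gives

$$\Big(\frac{k_i}{|q_0|}\Big)^s=e^{s(t_{i-1}-t_0)}\rho_i^se^{s\xi_i/2},\qquad\Big(\frac{k_i}{|q_n|}\Big)^s=\rho_i^se^{-s\xi_i/2}e^{-s(t_n-t_i)} .\tag{9}$$

The sum in (6) is thus bounded by $NF_a$, propagated by $G_+(\beta+s)$ and followed by one emission weighted by $\rho^se^{s\xi/2}$. The factors involving $d_i$ at that emission are at most one. By Young's inequality, the emission operator has norm at most $\bar\alpha c(s)$. So

$$\|H_a-h_a\|\le\frac{N\bar\alpha\,c(s)}{\beta-\omega_1}\,\|F_a\| .\tag{10}$$

*Remainder.* For $j\le i$, with $i\ge1$ and $j\le n$,

$$e^{-\beta\Delta}\bar U_i\bar V_j=e^{-(\beta+s)y_j}\;e^{-(\beta+2s)(y_i-y_j)}\;e^{-(\beta+s)(\Delta-y_i)}\Big(\frac{k_j}{|q_0|}\Big)^s\Big(\frac{k_i}{|q_n|}\Big)^s .$$

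Insert (9) and sum over the gluons other than $i$ and $j$. There are four cases.

1. For $1\le j<i\le n$ we get the ladders $G_+(\beta+s)$, $G(\beta+2s)$ and $G_-(\beta+s)$. They are joined by two emissions, each of norm at most $\bar\alpha c(s)$.
2. For $1\le j=i\le n$ the middle ladder is absent. The single emission has weight $\rho^{2s}$ and norm at most $\bar\alpha c_2(s)$.
3. For $j=0<i$, the first ladder and first emission are replaced by $\Lambda_a^s$. For $j<i=n+1$, the last ladder and last emission are replaced by $\Lambda_b^s$. Both replacements may occur together.
4. The term $i=j=0$, not covered by the displayed formula, has $\bar U_0\bar V_0=\Lambda_a^se^{-s\Delta}e^{-s(t_n-t_0)}$. It gives the single ladder $G_-(\beta+s)$. The term $i=j=n+1$ is its mirror image.

By (8), each case is bounded by $N^2\|F_a\|\|F_b\|$ times a constant depending only on $\bar\alpha$, $s$ and $\beta-\omega_1$. All these bounds are locally uniform in $\omega$, so $H$ and $\mathcal E$ are analytic. For $\beta>\omega_P$ they also show that the rearranged series converges absolutely. This proves the following.

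**Result 1.** *For $\omega_P<\mathrm{Re}\,\omega<1$, the cross section with exact kinematics satisfies*

$$\tilde\sigma(\omega)=\big(H_a(\omega),\,G(\omega)\,H_b(\omega)\big)+\mathcal E(\omega),\tag{11}$$

*where $G$ is the unconstrained Green function. The functions $H_a$, $H_b$ and $\mathcal E$ are analytic in the larger strip $\omega_1<\mathrm{Re}\,\omega<1$ (with $\mathrm{Re}\,\omega>0$ if $d\ne0$). There $\|H\|=O(1+|\omega|)$ and $\mathcal E=O\big((1+|\omega|)^2\big)$, with constants independent of $\varepsilon$.*

Energy conservation therefore creates no new singularity in this strip, and it leaves the kernel unchanged at every order in the coupling.

## The BFKL Rise and Its Origin

We must still show that $H$ does not cancel the leading singularity. We consider two cases.

- (i) The kernel is scale invariant. We then put $f_0=1$.
- (ii) $\omega_P$ is an isolated simple eigenvalue of $K(\omega_P)$, with eigenfunction $f_0>0$.

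In both cases $K(\omega_P)f_0=\omega_Pf_0$. It follows that

$$e^{-(\omega_P+v(t))\tau}d\tau\;Je^{-\omega_Pd}\,\frac{f_0(t')}{f_0(t)}\,dt'd\theta$$

is a normalized probability for the next gap and emission. This is a Doob transformation. For the leading-order kernel at fixed coupling, the resulting random walk is described in [11].

Let $\mathbb E$ denote the average over the infinite ladder generated in this way from $q_0=q$. Define

$$A=\sum_{i\ge1}x_i,\qquad x_i=k_ie^{-y_i}/|q_0| .$$

The estimate leading to (10) shows that $\int dt\,dw\,\phi f_0\ell^{-\omega_P}\,\mathbb E\sum_ix_i^s<\infty$. In case (ii) this follows by the Schwarz inequality. In case (i) all the operators are convolutions with positive measures, and the same bounds hold in $L^1$. Thus $0<A<\infty$ with probability one. Pairing (6) with $f_0$ turns the ladder weights into these probabilities, and the sum of the $U_i$ telescopes:

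$$(H(\omega_P),f_0)=\int dt\,dw\,\phi f_0\;\mathbb E\,(\ell+|q|A)^{-\omega_P}\equiv Z\,(h(\omega_P),f_0).\tag{12}$$

In case (ii), $G$ has a simple pole at $\omega_P$, with residue proportional to the projector on $f_0$. In case (i), $G$ is diagonalized by $e^{2i\nu t}$, and the eigenvalue of $K$ has a unique quadratic maximum at $\nu=0$. The $\nu$ integral then diverges as $\omega\downarrow\omega_P$ and concentrates at $\nu=0$, where the Fourier transform of $H$ is continuous. In either case (11) gives the following.

**Result 2.** *In cases (i) and (ii), exact kinematics leaves the intercept equal to $\omega_P$, and*

$$\lim_{\omega\downarrow\omega_P}\frac{\tilde\sigma(\omega)}{\tilde\sigma_0(\omega)}=Z_aZ_b,\qquad0<Z_a,Z_b<1,$$

*with $Z$ given by (12).*

From now on we take the setting of the $\gamma^*\gamma^*$ calculation in [3]: $\hat\alpha=\bar\alpha$, $d=0$, and

$$v=\lambda-\omega_0,\qquad\lambda=\int J\,d\xi\,d\theta .$$

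As $\varepsilon\to0$, $v=\bar\alpha\ln\varepsilon^{-2}+o(1)$, which is the usual form factor. The eigenvalue is

$$\omega(\nu)=\omega_0-\int d\xi\,d\theta\,J\,(1-\cos2\nu\xi)\;\longrightarrow\;\bar\alpha\chi(\tfrac12+i\nu).$$

Thus $\omega_P=\omega_0$. Since $\chi(\frac34)=6\ln2$, the choice $s=\frac12$ gives

$$\Omega(\tfrac12)=\tfrac12\omega_0,\qquad \omega_0-\omega_1=\tfrac12(1-\omega_0).$$

This choice is allowed whenever $\omega_0<1$, that is, for $\alpha_s<0.377$.

Let $g$ be a smooth bin function of compact support. Define $\sigma_g(Y)=\int dx\,g(x)\sigma(Y+x)$, $\hat g(\omega)=\int dx\,g(x)e^{\omega x}$ and $\hat H(\omega,\nu)=\int dt\,e^{2i\nu t}H(\omega,t)$. By (11),

$$\sigma_g(Y)=\int\frac{d\omega}{2\pi i}\,e^{\omega Y}\hat g(\omega)\left[\int\frac{d\nu}\pi\,\frac{\hat H_a(\omega,\nu)\hat H_b(\omega,-\nu)}{\omega-\omega(\nu)}+\mathcal E(\omega)\right].$$

Choose $\omega_1<\beta-\eta<\beta+\eta<\omega_0$. For $\omega(\nu)>\beta$, move the contour to $\mathrm{Re}\,\omega=\beta-\eta$ and collect the pole. For the other $\nu$, and for $\mathcal E$, move it to $\mathrm{Re}\,\omega=\beta+\eta$. On the new contours $|\omega-\omega(\nu)|\ge\eta$. Plancherel's theorem bounds the $\nu$ integral by a multiple of $(1+|\omega|)^2$, while $\hat g$ falls faster than any power. Hence

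$$\sigma_g(Y)=\int_{\omega(\nu)>\beta}\frac{d\nu}\pi\,\hat g(\omega(\nu))\,e^{\omega(\nu)Y}\hat H_a(\omega(\nu),\nu)\,\hat H_b(\omega(\nu),-\nu)+O\big(e^{(\beta+\eta)Y}\big).\tag{13}$$

Laplace's method at $\nu=0$, together with (12), now gives $\sigma_g\simeq\hat g(\omega_0)\,\sigma_\infty$, where

$$\sigma_\infty(Y)=Z_aZ_b\,(h_a,1)(h_b,1)\,\frac{e^{\omega_0Y}}{\sqrt{2\pi DY}},\qquad D=\int d\xi\,d\theta\,J\xi^2\to7\zeta(3)\bar\alpha .\tag{14}$$

Here $h_a$ and $h_b$ are evaluated at $\omega_0$.

The binning can be removed from this leading term. Let $\hat W$ be the mass of an event built with $|q_0|=1$. Because $W=e^{t_0}\hat W$, we can use $t_0$ to eliminate the delta function in (3):

$$\sigma(Y)=\frac12\int dw_a\,dw_b\int_0^\infty d\Delta\,e^{\omega_0\Delta}\;\mathbb E\Big[\phi_a(t_*,w_a)\,\phi_b\big(t_*+\textstyle\sum_i\xi_i,\,w_b\big)\Big],\qquad t_*=\ln\frac{W}{\hat W}.\tag{15}$$

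The average is now over a Poisson process of intensity $J\,d\xi\,d\theta\,dy$ on $0<y<\Delta$.

Let $\phi^+$ and $\phi^-$ be the supremum and infimum of $\phi(t+\tau,w)$ over $|\tau|\le\tau_0$. They obey (4), and we write $\sigma^\pm$ for the corresponding cross sections. Equation (15) gives

$$\sigma^-(Y+2\tau)\le\sigma(Y)\le\sigma^+(Y+2\tau)\qquad(|\tau|\le\tau_0).$$

Average over $\tau$ with a smooth non-negative weight and apply (14) to $\sigma^\pm$. Then let $\tau_0\to0$, using dominated convergence. We obtain:

**Result 3.** *At fixed coupling with $\omega_0<1$, $\sigma(Y)/\sigma_\infty(Y)\to1$ as $Y\to\infty$. Equation (13) gives the binned cross section with relative error $O(W^{-p})$, for any $p<1-\omega_0$ and suitable $\beta,\eta$.*

For jets, $\ell=|q|$, and $Z$ depends only on the coupling:

$$Z=\mathbb E\,(1+A)^{-\omega_0}\equiv e^{-\omega_0\delta}.$$

Each end of the ladder then displaces the asymptotic BFKL curve by $\delta$ in $\ln W^2$.

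To evaluate $\delta$, note from (9) that

$$\mathbb E\sum_ix_i^s=\frac{\bar\alpha\,c(s)}{s-\Omega(s)}\qquad(\mathrm{Re}\,s=\tfrac12).$$

We quote the formulae for $\varepsilon\to0$; at finite $\varepsilon$ the integrals defining $c$ and $\Omega$ are restricted to $\rho>\varepsilon$. Put $L=\ln(1+A)$, so that $L\le\sum_i\ln(1+x_i)$. Jensen's inequality and the Mellin representation of $\ln(1+x)$ give

$$0<\delta\le\mathbb EL\le\bar\delta\equiv\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{ds}{2\pi i}\,\frac{\pi}{s\sin\pi s}\,\frac{\bar\alpha\,c(s)}{s-\Omega(s)} .\tag{16}$$

This bound becomes exact at weak coupling, by three estimates.

- From $e^{-x}\le1-x+x^2/2$ we get $\mathbb EL-\delta\le\frac12\omega_0\,\mathbb EL^2$. This is $O(\bar\alpha^2)$, because $L^2\le\text{const}\sum_ix_i^{1/2}$.
- Repeated use of $(1+x)(1+x')\le(1+x+x')(1+xx')$ gives
$$\sum_i\ln(1+x_i)-L\le\sum_{i<j}\ln(1+x_ix_j)\le3\sum_{i<j}(x_ix_j)^{1/3}.$$
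The mean of the last sum contains two convergent emission integrals and the denominators $\frac23-\Omega(\frac23)$ and $\frac13-\Omega(\frac13)$. It is therefore $O(\bar\alpha^2)$.
- On the contour, $|c(s)|\le c(\frac12)$ and $|\Omega(s)|\le\text{const}\,\bar\alpha|s|^2$. Dropping $\Omega$ in (16) therefore also costs $O(\bar\alpha^2)$.

Thus

$$\delta=C\bar\alpha+O(\bar\alpha^2),\qquad C=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{ds}{2\pi i}\,\frac{\pi\,c(s)}{s^2\sin\pi s}\approx6.84 .\tag{17}$$

Equivalently, $Z\approx1-19.0\,\bar\alpha^2+O(\bar\alpha^3)$. The energy of the gluons first affects the asymptotic normalization at relative order $\bar\alpha^2$, but with a large coefficient. At realistic couplings the unexpanded expression (12) should be used.

## A Generator at Fixed $W$

Equation (15) contains no weight for individual gluons, and it imposes the constraint by an overall rescaling. We borrow the rescaling idea from RAMBO [12]. It remains to sample $\Delta$ so that the weight is bounded.

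Fix $\beta_*$ with $\omega_0<\beta_*<1$. For each cluster put $M=M_0+M_{\beta_*}$ and $\mathcal N=\int M\,dw$. By (4), $\phi\le M\min(1,\ell^{\beta_*})$. Put $x=Y-\Delta$. Equation (2) gives $\ell_a\ell_b\le e^x$, so every event satisfies

$$\phi_a\phi_b\le M_aM_b\min(1,e^{\beta_*x}).\tag{18}$$

One trial of the generator has four steps.

1. Draw $w_a$ and $w_b$ from $M_a/\mathcal N_a$ and $M_b/\mathcal N_b$. Draw $x$ from the density proportional to $e^{-\omega_0x}\min(1,e^{\beta_*x})$. Reject if $x>Y$; otherwise set $\Delta=Y-x$.
2. Draw $n$ from a Poisson distribution of mean $\lambda\Delta$. Draw $n$ uniform rapidities in $(0,\Delta)$ and order them. Draw $n$ independent pairs $(\xi_i,\theta_i)$ from $J/\lambda$.
3. Build the event with $|q_0|=1$ and a uniform overall azimuth. Multiply all momenta by $W/\hat W$, and boost along the beam to the centre-of-mass frame.
4. Accept with probability $\phi_a\phi_b/[M_aM_b\min(1,e^{\beta_*x})]$, evaluated on the rescaled event.

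The last probability is at most one, by (18). The rescaling does not affect the resolution criterion, because $\rho$ is scale invariant. The product of the proposal density and the acceptance probability is the integrand of (15) times a constant. Keeping track of that constant, the acceptance rate $p_{\rm acc}$ satisfies

$$\sigma(Y)=\frac{\beta_*\,\mathcal N_a\mathcal N_b}{2\omega_0(\beta_*-\omega_0)}\;W^{2\omega_0}\,p_{\rm acc}(Y).\tag{19}$$

Result 3 now gives $p_{\rm acc}\simeq\text{const}/\sqrt Y$. The constant stays away from zero as $\varepsilon\to0$. Indeed $D\le7\zeta(3)\bar\alpha$, and the uniform bound on $\mathbb EA^{1/2}$ keeps $Z$ away from zero. Each trial contains $O(\lambda Y)$ gluons on average.

**Result 4.** *At every $W$, the accepted events are independent, have unit weight, conserve four-momentum exactly and are distributed exactly as in (3). At large $W$ the acceptance rate is proportional to $(\ln W)^{-1/2}$, and the expected number of gluons generated per accepted event is $O\big(\ln\varepsilon^{-1}\,(\ln W)^{3/2}\big)$.*

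No limit is placed on the multiplicity, and no maximum weight has to be found by sampling.

## Virtual $\gamma\gamma$ Scattering at $e^+e^-$ Colliders

A photon of virtuality $Q^2$ produces a massless pair with momentum fractions $z$ and $\bar z=1-z$. The transverse momenta are $p_1$ and $p_2$, with $p_1+p_2=q$. In complex notation put $p_1=uq$, so that $w=(z,u)$ and $dw=dz\,d^2u$. The standard impact factors [13] give $\phi\propto|q|\,|\Psi|^2$, with

$$|\Psi_T|^2=(z^2+\bar z^2)\Big|\frac{p_1}{D_1}+\frac{p_2}{D_2}\Big|^2,\qquad|\Psi_L|^2=4z^2\bar z^2Q^2\Big(\frac1{D_1}-\frac1{D_2}\Big)^2,$$

where $D_i=|p_i|^2+m^2$ and $m^2=z\bar zQ^2$. The large light-cone component is $\ell=\max(|p_1|/z,\,|p_2|/\bar z)$. The continuity condition is evident, so we need only check (4).

The identity

$$\Big|\frac{p_1}{D_1}+\frac{p_2}{D_2}\Big|^2+m^2\Big(\frac1{D_1}-\frac1{D_2}\Big)^2=\frac{|q|^2}{D_1D_2}$$

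shows that $|\Psi|^2\le|q|^2/(D_1D_2)$ for both polarizations. For $0\le r\le2$ we have $D_i\ge|p_i|^rm^{2-r}$. With $P=\max(|u|,|1-u|)\ge\frac12$, we also have $P\le\ell/|q|\le P/(z\bar z)$ and $\Lambda\le2P$. Therefore

$$\ell^{-\beta}(1+\Lambda^{1/2})\phi\le\text{const}\;|q|^{3-\beta-2r}\;\frac{P^{1/2-\beta}}{|u|^r|1-u|^r}\;(z\bar z)^{r-2+\min(\beta,0)} .\tag{20}$$

Choose $0<c_0<\min(\frac12,1-|\beta|)$ and $2r=3-\beta\mp c_0$. The power of $|q|$ is then $\pm c_0$. The remaining factors are integrable for both signs:

- near $u=0$ and $u=1$, because $r<2$;
- at large $|u|$, where they fall as $|u|^{-5/2\pm c_0}$;
- at $z=0$ and $z=1$, where the exponent is $-1+\frac12(1-|\beta|\mp c_0)>-1$.

This proves (4). Equation (20) also supplies the function $M$ needed by the generator. All four results therefore hold for virtual photons.

Let $\sigma_{\rm an}(\Delta)$ be the analytic BFKL cross section at rapidity interval $\Delta$. Its asymptotic form is (14) with $Y\to\Delta$ and each factor $Z(h,1)$ replaced by $\int\phi\,dt\,dw$. Result 3 then reads

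$$\sigma_{\gamma^*\gamma^*}(W)\simeq\sigma_{\rm an}\Big(\ln\frac{W^2}{Q_1Q_2}-\delta_1-\delta_2\Big),\qquad e^{-\omega_0\delta_i}=\frac{\int dt\,dw\,\phi_i\;\mathbb E\big[(\ell+|q|A)/Q_i\big]^{-\omega_0}}{\int dt\,dw\,\phi_i}.\tag{21}$$

Each $\delta_i$ depends only on $\bar\alpha$ and the polarization of photon $i$. The term $\ell$ accounts for the kinematics of the quark pair, an effect also included in the $\omega$-dependent impact factors of [14]. The term $|q|A$ adds the energy of all the gluons.

Equation (21) supplies the origin left open in [3], for a ladder whose gluons lie between the innermost quarks. Equations (13) and (19) replace the upper limit given there by the energy-conserving cross section itself.

## Comments on LEP Results

The L3 data discussed in [3] lie below the analytic leading-order curve. The full next-to-leading calculation falls below the LEP2 data [15], while a collinearly resummed calculation is consistent with them [16]. Our results show what global energy conservation can contribute to this comparison. It lowers the normalization and alters the approach to the asymptotic regime, but it cannot reduce the asymptotic slope. That requires a change in the kernel, such as the collinear shift or the local ordering conditions of [17].

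At LEP energies the power corrections in (13) need not be small, and Result 4, which holds at any $W$, is the appropriate tool. We have not implemented the generator or compared it with data. Such a comparison would also need the quark box and the $O(\alpha_s)$ corrections to the photon impact factor, neither of which is contained in (3).

Results 3 and 4 are proved for fixed coupling. Results 1 and 2 allow a running coupling and the collinear shift, but they use the positivity of the emission density. They do not cover the unresummed next-to-leading kernel, which lacks this property [11].

## References

[1] E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP 45 (1977) 199; I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.

[2] L. H. Orr and W. J. Stirling, Phys. Rev. D56 (1997) 5875; C. R. Schmidt, Phys. Rev. Lett. 78 (1997) 4531; J. Kwieciński, C. A. M. Lewis and A. D. Martin, Phys. Rev. D54 (1996) 6664.

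[3] L. H. Orr and W. J. Stirling, *Progress Towards a Generator for BFKL Physics*, UR-1621 (2001).

[4] J. R. Andersen and A. Sabio Vera, Phys. Lett. B567 (2003) 116.

[5] J. R. Andersen and J. M. Smillie, JHEP 01 (2010) 039.

[6] J. C. Collins and P. V. Landshoff, Phys. Lett. B276 (1992) 196; M. F. McDermott, J. R. Forshaw and G. G. Ross, hep-ph/9501311.

[7] J. R. Andersen and W. J. Stirling, JHEP 02 (2003) 018.

[8] J. R. Andersen, hep-ph/0602182.

[9] B. Andersson, G. Gustafson and J. Samuelsson, Nucl. Phys. B467 (1996) 443; G. P. Salam, JHEP 07 (1998) 019.

[10] J. M. Combes and L. Thomas, Commun. Math. Phys. 34 (1973) 251.

[11] A. Prygarin, C. C. Madjuogang Sandeu and K. Shekh Yusuf, arXiv:2609.18269. For the angle-averaged walk see also G. Marchesini and E. Onofri, JHEP 07 (2004) 031.

[12] R. Kleiss, W. J. Stirling and S. D. Ellis, Comput. Phys. Commun. 40 (1986) 359.

[13] J. Bartels, A. De Roeck and H. Lotter, Phys. Lett. B389 (1996) 742; S. J. Brodsky, F. Hautmann and D. E. Soper, Phys. Rev. D56 (1997) 6957.

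[14] A. Białas, H. Navelet and R. Peschanski, Nucl. Phys. B603 (2001) 218.

[15] D. Yu. Ivanov, B. Murdaca and A. Papa, JHEP 10 (2014) 058.

[16] D. Colferai, W. Li and A. M. Staśto, JHEP 01 (2024) 106.

[17] E. Avsar, G. Gustafson and L. Lönnblad, JHEP 07 (2005) 062.
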